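\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Lagnese--Lions Conjecture for the Nonlinear Mindlin--Timoshenko Plate without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The clamped, geometrically nonlinear Mindlin--Timoshenko plate is considered for large values of the shear modulus $k$. Lagnese and Lions conjectured in 1988 that its solutions converge, as $k\to\infty$, to those of the full von K\'arm\'an system. This has been proved for modified equations containing a fourth-order regularizing term. We prove it for classical solutions of the original quasilinear system. For data of arbitrary size, with no preparation of the initial velocity, we show that these solutions exist (i) up to time $k^{1/1000}$ in the absence of damping, and (ii) for all time under any frictional damping, provided $k$ is large. They converge to the von K\'arm\'an solution, and every finite energy von K\'arm\'an solution is a strong limit of such solutions. The proof combines a flux multiplier with dispersive estimates on short time intervals, which together prevent energy from remaining concentrated at the length scale $k^{-1/2}$.
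\end{abstract}

\section{Introduction}

We study long-time existence and the limit of large shear modulus for a plate model that accounts for both \emph{large deflections} and \emph{transverse shear}. Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$. The unknown $U=(\eta,w,\phi)$ consists of the in-plane displacement $\eta\in\R^2$, the deflection $w\in\R$ and the rotation angles $\phi\in\R^2$. The system is
\begin{equation}\label{MT}
\begin{cases}
\eta_{tt}+\alpha\eta_t-\dv N=0&\text{in }(0,T)\times\Omega,\\
w_{tt}+\alpha w_t-\dv(k\theta+Ng)=p(x)&\text{in }(0,T)\times\Omega,\\
\phi_{tt}+\alpha\phi_t-\dv\cC\eps(\phi)+k\theta=0&\text{in }(0,T)\times\Omega,\\
U=0\ \text{ on }\Gamma;\qquad U(0)=U^\circ,\quad U_t(0)=V^\circ,
\end{cases}
\end{equation}
where
\[
g=\nabla w,\qquad \theta=\phi+g,\qquad e=\eps(\eta)+\tfrac12\,g\otimes g,\qquad N=\cC e .
\]
Here $\eps$ is the symmetric gradient and $\cC A=(1-\mu)A+\mu(\operatorname{tr}A)I$, with Poisson modulus $0<\mu<1$. The constant $k\ge1$ is the shear modulus and $p$ is a static load. The friction coefficient $\alpha\ge0$ is fixed throughout; $\alpha=0$ gives the conservative model of \cite{LL}.

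The expected limit as $k\to\infty$ is the \emph{full von K\'arm\'an system}
\begin{equation}\label{VK}
\begin{cases}
\eta_{tt}+\alpha\eta_t-\dv N=0,\\
(1-\Delta)(w_{tt}+\alpha w_t)+\Delta^2w-\dv(Ng)=p,\\
\eta=0,\quad w=\partial_\nu w=0\ \text{ on }\Gamma .
\end{cases}
\end{equation}

\medskip\noindent\textbf{Notation}: $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$, $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$, and $\nu$ is the outer normal. We write $\|A\|_\cC^2=(\cC A,A)$, $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $L=\dv\cC\eps(\cdot)$. Constants $C$ never depend on $k$ or on time, except for the dependence on a fixed $T$ in Section \ref{sec:limit}.

\subsection{Modeling Background}

The stored energy density behind \eqref{MT} is $\frac12\{\cC e:e+\cC\eps(\phi):\eps(\phi)+k|\theta|^2\}$. Its three terms measure stretching, bending and shear \cite{LL,Lag}. We take the thickness divided by $\sqrt{12}$ as the unit of length and the speed of longitudinal in-plane waves as the unit of speed. This sets the remaining physical constants to one.

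Letting $k\to\infty$ penalizes shear and should enforce the Kirchhoff hypothesis $\phi=-\nabla w$. Adding the divergence of the third equation in \eqref{MT} to the second eliminates $k\theta$, and the substitution $\phi=-\nabla w$ then gives \eqref{VK}. The two systems are nevertheless of different types. In \eqref{VK} the biharmonic operator has higher order than the nonlinearity. In \eqref{MT} the nonlinearity belongs to the principal part, so the system is quasilinear. It is hyperbolic only where $kI+N$ is positive definite.

\subsection{Earlier Results and Motivation}

Lagnese and Lions \cite{LL} showed that the linear Mindlin--Timoshenko plate converges to the Kirchhoff plate. They conjectured that the nonlinear system converges to \eqref{VK}.

The closest earlier results are those of Araruna, Braz e Silva and Zuazua \cite{ABZ} for beams and of Araruna, Braz e Silva and Queiroz-Souza \cite{ABQ} for plates. These papers prove convergence and, in the presence of damping, exponential decay uniform in $k$. Both treat a \emph{modified} system, to which a fourth-order regularizing term has been added so that global weak solutions are available. To our knowledge, solutions of \eqref{MT} itself were not known to exist on a time interval independent of $k$ for large data.

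Chueshov and Lasiecka \cite{CL} studied the same limit for Mindlin--Timoshenko plates with semilinear forces. Abels, Mora and M\"uller \cite{AMM} proved large time existence for thin three-dimensional plates, with periodic lateral conditions and suitably prepared data. For the limit system \eqref{VK} we refer to \cite{PT} for strong solutions, to \cite{Sed,Las} for uniqueness arguments at finite energy, and to \cite{KL} for the energy identity.

\subsection{Functional Setting}

Put $h=k^{-1/2}$; this is a length scale, not the thickness. For the unknowns, and for expressions built from them, we write
\[
f_j=(h\partial_t)^jf,\qquad |f|_m=\sum_{i=0}^mh^i\|\nabla^if\| .
\]
We use the energies
\[
\cE_j=\tfrac12\big\{\|\partial_tU_j\|^2+\|e_j\|_\cC^2+\|\eps(\phi_j)\|_\cC^2+k\|\theta_j\|^2\big\},\qquad E=\cE_0,\qquad F=\cE_1+\cE_2+\cE_3,
\]
of which $E$ is the physical one, and the norms
\[
S_{j,m}=|\partial_tU_j|_m+|N_j|_m+|\nabla\phi_j|_m+h^{-1}|\theta_j|_m,\qquad S=\sum_{j=0}^3S_{j,3-j}.
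\]
By Korn's inequality, $S_{j,0}$ is comparable to $\cE_j^{1/2}$. A \emph{classical solution} of \eqref{MT} on an interval $I$ is a solution in $\bigcap_{j=0}^4C^j(I;H^{4-j}(\Omega))$.

For the limit problem let
\[
\cV=\{(\zeta,z,-\nabla z):\ \zeta\in H^1_0(\Omega)^2,\ z\in H^2_0(\Omega)\}.
\]
Let $\cK$ be the closure of $\cV$ in $L^2(\Omega)^5$, which corresponds to $\zeta\in L^2$ and $z\in H_0^1$. Let $P$ be the orthogonal projection onto $\cK$.

\begin{definition}
A \emph{finite energy solution} of \eqref{VK} on $[0,T]$ is a function $U=(\eta,w,-\nabla w)\in L^\infty(0,T;\cV)$ with $U_t\in L^\infty(0,T;\cK)$ such that, for all $Z=(\zeta,z,-\nabla z)\in\cV$,
\begin{equation}\label{weak}
\frac d{dt}(U_t,Z)+\alpha(U_t,Z)+\big(N,\eps(\zeta)+g\odot\nabla z\big)+(\Delta w,\Delta z)=(p,z).
\end{equation}
\end{definition}
For such a solution $U$ and $U_t$ are weakly continuous in $\cV$ and $\cK$, respectively. Its energy $E$ is given by the formula above, with $\theta=0$ and $\|\eps(\phi)\|_\cC=\|\Delta w\|$.

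\subsection{Main Results and Discussion}

The data may depend on $k$, subject to the following condition. Time derivatives at $t=0$ are computed from the equations.

\begin{assumption}\label{A}
We have $p\in C^\infty(\overline\Omega)$, $U^\circ\in H^4(\Omega)$ and $V^\circ\in H^3(\Omega)$. The functions $\partial_t^jU(0)$, $0\le j\le3$, vanish on $\Gamma$, and $S(0)+\|p\|_{H^2}\le K$.
\end{assumption}

The constant $K\ge1$ is arbitrary. The assumption allows each derivative to cost a factor $\sqrt k$, and it does not require the initial velocity to satisfy the Kirchhoff hypothesis.

\begin{theorem}\label{exist}
For every $K$ there exist $k_0$ and $K_1$, depending only on $K,\Omega,\mu,\alpha$, with the following property. If $k\ge k_0$ and Assumption \ref{A} holds, then \eqref{MT} has a unique classical solution
\begin{itemize}
\item on $[0,k^{1/1000}]$ if $\alpha=0$,
\item on $[0,\infty)$ if $\alpha>0$,
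\end{itemize}
and $S(t)\le K_1$ on this interval.
\end{theorem}

The convergence theorem needs only a bound on the energy.

\begin{theorem}\label{limit}
Let $U^k$ be classical solutions of \eqref{MT} on $[0,T]$ with loads $p^k$ and with $\sup_kE^k(0)<\infty$. Assume that $p^k\to p$, $U^k(0)\rightharpoonup U^\circ$ and $U^k_t(0)\rightharpoonup V^\circ$ in $L^2(\Omega)$ as $k\to\infty$. Then $U^\circ\in\cV$, and \eqref{VK} has a unique finite energy solution $U$ with $U(0)=U^\circ$ and $U_t(0)=PV^\circ$. Moreover,
\begin{align*}
(w^k,\phi^k)&\to(w,-\nabla w)&&\text{in }C([0,T];H^1_0\times L^2),\\
(U^k,U^k_t,N^k,\nabla\phi^k)&\to(U,U_t,N,-\nabla^2w)&&\text{weakly-$*$ in }L^\infty(0,T;L^2).
\end{align*}
If in addition $E^k(0)\to E(0)$, the convergence is strong:
\begin{equation}\label{strong}
\sup_{[0,T]}\big\{\|U_t^k-U_t\|+\|N^k-N\|+\|\phi^k+\nabla w\|_{H^1}+\sqrt k\,\|\theta^k\|\big\}\to0 .
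\end{equation}
\end{theorem}

Together, the two theorems give the conjecture for the unmodified equations.

\begin{theorem}\label{conj}
Let $\alpha\ge0$ and $T>0$.
\begin{enumerate}
\item[(i)] Let $p,U^\circ,V^\circ\in C_c^\infty(\Omega)$ be independent of $k$, with $\phi^\circ=-\nabla w^\circ$. For large $k$, \eqref{MT} has a classical solution on $[0,T]$. It converges, as in Theorem \ref{limit}, to the solution of \eqref{VK} with data $(U^\circ,PV^\circ)$. If $V^\circ\in\cK$, then \eqref{strong} holds.
\item[(ii)] Every finite energy solution of \eqref{VK} on $[0,T]$, with $p\in L^2(\Omega)$, is the limit in the sense of \eqref{strong} of classical solutions of \eqref{MT} whose loads converge to $p$ in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

For data independent of $k$, the condition $\phi^\circ=-\nabla w^\circ$ says exactly that the initial energy stays bounded. We also recover uniform stabilization without regularization.

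\begin{theorem}\label{decay}
Let $\alpha>0$ and $p=0$. The solutions of Theorem \ref{exist} satisfy $E(t)\le CE(0)e^{-\beta t}$, where $C,\beta>0$ depend only on $K,\Omega,\mu,\alpha$. If a family of them, with $K$ fixed, satisfies all the hypotheses of Theorem \ref{limit}, including $E^k(0)\to E(0)$, then \eqref{strong} holds with $[0,\infty)$ in place of $[0,T]$.
\end{theorem}

\begin{remark}
We do not claim that \eqref{MT} is solvable for a fixed $k$ and arbitrary finite energy data. The energy does not control $N$ pointwise, so such data need not lie in the hyperbolic region. This is why rough data are approximated in Theorem \ref{conj}(ii). The exponent $1/1000$ has not been optimized.
\end{remark}

\subsection{Technical Difficulties and Contributions}

Only time derivatives preserve the boundary conditions, and an unprepared solution oscillates in time with frequency at least $1/h$. We therefore work with the scaled energy $F$. Its derivative consists of cubic terms that are \emph{critical} at the scale $h$: Sobolev's inequality bounds them by $CS^3$, with no small factor. That estimate alone would give a lifespan that shrinks with the size of the data. We improve it in three steps.
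\begin{itemize}
\item The cubic terms are small unless energy is concentrated on sets of diameter $h$ (Lemma \ref{en}).
\item A flux multiplier bounds the boundary traces over time intervals of length \emph{one} (Lemma \ref{flux}). On most intervals of length $Rh$, with $1\ll R\ll1/h$, the solution extended by zero therefore almost solves a system on the whole plane.
\item That system splits into wave and Klein--Gordon equations, whose solutions disperse (Lemma \ref{disp}).
\end{itemize}
No geometric condition on $\Omega$ is needed. The trace estimate is an instance of hidden regularity \cite{LLT,Lag}. The device of summing Strichartz estimates over short, frequency-dependent time intervals is known from \cite{BC,BGT}.

\section{Long-Time Existence---Proof of Theorem \ref{exist}}

\subsection{Overview of the Proof}

Multiplying \eqref{MT} by $U_t$ gives
\begin{equation}\label{energy}
E(t)+\alpha\int_0^t\|U_t\|^2=E(0)+\big(p,w(t)-w(0)\big).
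\end{equation}
Since $\|w\|\le C\|\theta-\phi\|\le CE^{1/2}$, it follows that
\begin{equation}\label{Ebound}
E(t)\le C\big(E(0)+\|p\|^2\big).
\end{equation}
We first show that $E$ and $F$ control $S$. We then show that $F$ grows very little while $S$ stays bounded. A continuity argument and the local theory recalled in the Appendix complete the proof.

\subsection{Product and Elliptic Estimates}

In this subsection the constants depend only on $\Omega,\mu,\alpha$. The inequalities of Ladyzhenskaya and Agmon give
\begin{equation}\label{sob}
\|f\|_{L^4}\le Ch^{-1/2}|f|_1,\qquad \|f\|_{L^\infty}\le Ch^{-1}|f|_2 .
\end{equation}
Define the seminorm $[f]=\sum_{1\le i+j\le3}h^i\|\nabla^if_j\|$.

\begin{lemma}\label{prod}
We have $[g]\le ChS$, $[g\otimes g]\le Ch^{1/2}S^2$ and $[Ng]\le Ch^{-1/2}S^2$.
\end{lemma}

\begin{proof}
Write $g=\theta-\phi$. By definition $[\theta]\le hS$. Every term of $[\phi]$ is a scaled derivative, of order at most two, of $h\nabla\phi$ or of $h\phi_t$, so $[\phi]\le ChS$. This proves the first bound. Also $\|g\|\le CS$ and $\|g\|_{H^2}\le\|g\|+Ch^{-2}[g]\le Ch^{-1}S$. Agmon's inequality then gives $\|g\|_{L^\infty}\le Ch^{-1/2}S$.

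By \eqref{sob}, first-order scaled derivatives of $g$ are bounded in $L^\infty$ by $CS$. Scaled derivatives of $N$ of order at most one are bounded in $L^\infty$ by $Ch^{-1}S$. Now apply Leibniz' rule. If a factor $g$ carries at most one derivative, estimate it in $L^\infty$ and the other factor in $L^2$; in $g\otimes g$, choose for this the factor with fewer derivatives. In the remaining terms of $[Ng]$, the factor $N$ carries at most one derivative, and these terms are bounded by $Ch^{-1}S\cdot hS$.
\end{proof}

\begin{lemma}\label{ell}
Classical solutions satisfy
\[
S\le C\big(E^{1/2}+F^{1/2}+\|p\|_{H^2}\big)+Ch^{1/2}S(1+S).
\]
\end{lemma}

\begin{proof}
For $j\le2$, applying $(h\partial_t)^j$ to \eqref{MT} gives
\begin{align}
h\dv N_j&=\partial_t\eta_{j+1}+\alpha h\,\partial_t\eta_j,\label{j1}\\
\dv\theta_j&=h\,\partial_tw_{j+1}+\alpha h^2\partial_tw_j-h^2\dv(Ng)_j-h^2p_j,\label{j2}\\
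hL\phi_j&=\partial_t\phi_{j+1}+\alpha h\,\partial_t\phi_j+h^{-1}\theta_j,\label{j3}
\end{align}
where $p_j=0$ for $j\ge1$. For $v$ vanishing on $\Gamma$, elliptic regularity and Korn's inequality in $H^i$, $i\le m$, give
\[
|\nabla^2v|_m\le C|Lv|_m,\qquad |\nabla^2v|_m\le C|\Delta v|_m,\qquad|\nabla v|_m\le C|\eps(v)|_m .
\]
Let $j+m\le2$ and put $A=S_{j,m}+S_{j+1,m}$. Since $h\nabla\partial_tU_j=\nabla U_{j+1}$ and $\eps(\eta_{j+1})=e_{j+1}-\frac12(g\otimes g)_{j+1}$,
\[
|h\nabla\partial_tU_j|_m\le C\big(A+[g]+[g\otimes g]\big).
\]
From \eqref{j1} and \eqref{j3},
\[
|h\nabla N_j|_m\le C\big(A+[g\otimes g]\big),\qquad|h\nabla^2\phi_j|_m\le CA .
\]
Finally $\Delta w_j=\dv\theta_j-\dv\phi_j$, so \eqref{j2} yields
\[
|\nabla\theta_j|_m\le|\nabla\phi_j|_m+|\nabla^2w_j|_m\le C\big(A+h[Ng]+\|p\|_{H^2}\big).
\]
With Lemma \ref{prod}, these four bounds show that
\[
S_{j,m+1}\le C\big(S_{j,m}+S_{j+1,m}+\|p\|_{H^2}\big)+Ch^{1/2}S(1+S).
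\]
Induction on $m$, together with $S_{j,0}\le C\cE_j^{1/2}$, finishes the proof.
\end{proof}

\subsection{The Higher Order Energy Inequality}

In this subsection and the next two, $U$ is a classical solution with
\begin{equation}\label{boot}
S(t)\le K_1\quad\text{on }[0,T].
\end{equation}
Constants may now depend on $K_1$, but not on $T$. We take $h$ so small that $\|N\|_{L^\infty}\le Ch^{-1}\le k/2$. Concentration at the scale $h$ is measured by
\[
\cM(t)=h^{-1/2}\sum_{j=1}^2\big(\|\eta_j\|_{L^4}+\|\phi_j\|_{L^4}\big).
\]
Since $h^{-1}U_j=\partial_tU_{j-1}$, we have $|h^{-1}U_j|_2\le K_1$ for $j=1,2$. Hence $\cM\le C$ by \eqref{sob}.

\begin{lemma}\label{en}
There is a function $\widetilde F(t)$ with $|\widetilde F-F|\le Ch$ and
\[
\widetilde F'+\alpha\widetilde F\le C\big(\cM^{2/9}+h^{1/3}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the identity.} For $1\le j\le3$ we have
\[
e_j=\eps(\eta_j)+g\odot g_j+r^{(j)},\qquad (Ng)_j=N_jg+Ng_j+s^{(j)},
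\]
where $r^{(1)}=0$, $s^{(1)}=0$, and
\[
r^{(2)}=g_1\otimes g_1,\quad r^{(3)}=3g_1\odot g_2,\quad s^{(2)}=2N_1g_1,\quad s^{(3)}=3N_1g_2+3N_2g_1 .
\]
Apply $(h\partial_t)^j$ to \eqref{MT} and multiply by $\partial_tU_j$. This gives
\begin{equation}\label{id1}
\frac d{dt}\Big\{\cE_j+\tfrac12(Ng_j,g_j)+(s^{(j)},g_j)\Big\}+\alpha\|\partial_tU_j\|^2=\cR_j,
\end{equation}
where
\[
\cR_j=\big(N_j,\ g_t\odot g_j+\partial_tr^{(j)}\big)+\tfrac12(N_tg_j,g_j)+(\partial_ts^{(j)},g_j).
\]
For $j=3$ this is justified as follows. The function $U_3\in C(H^1_0)\cap C^1(L^2)$ solves a linear second-order equation whose spatial form is symmetric, coercive and $C^1$ in time. The source is the divergence of terms built from $r^{(3)},s^{(3)}\in C(H^1)\cap C^1(L^2)$. Then \eqref{id1} is a rearrangement of the energy equality for such equations \cite[Ch.~3, \S8]{LM}.

Multiplying instead by $U_j$ gives
\begin{equation}\label{id2}
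\frac d{dt}\Big\{(\partial_tU_j,U_j)+\frac\alpha2\|U_j\|^2\Big\}=2\|\partial_tU_j\|^2-2\cE_j+(N_j,r^{(j)})-(Ng_j+s^{(j)},g_j).
\end{equation}
By Lemma \ref{prod} and \eqref{sob},
\[
\|g_j\|+\|U_j\|\le Ch,\qquad\|g_1\|_{L^\infty}\le C,\qquad\|N\|_{L^\infty}+\|N_1\|_{L^\infty}\le Ch^{-1}.
\]
Consequently $\|r^{(j)}\|\le Ch$ and $\|Ng_j\|+\|s^{(j)}\|\le C$. Thus every term in the braces of \eqref{id1} and \eqref{id2}, other than $\cE_j$, is $O(h)$. So are the last two terms of \eqref{id2}. Adding $\alpha/2$ times \eqref{id2} to \eqref{id1} and summing over $j$, we obtain $\widetilde F=F+O(h)$ with
\[
\widetilde F'+\alpha\widetilde F=\cR_1+\cR_2+\cR_3+O(h).
\]

\emph{Step 2: the cubic terms.} Put $G_j=h^{-1}g_j$, so that $|N_j|_{3-j}+|G_j|_{3-j}\le C$ for $1\le j\le 3$. Each $\cR_j$ is a linear combination of integrals
\[
h\int_\Omega N_a:G_b\otimes G_c,
\]
where $(a,b,c)$ is a permutation of $(1,1,1)$, $(1,2,2)$, $(2,2,3)$ or $(1,3,3)$. Let
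\[
\cN=h^{1/2}\sum_{j=1}^2\big(\|N_j\|_{L^4}+\|G_j\|_{L^4}\big)\le C.
\]
In the first three cases two indices are at most $2$, and H\"older's inequality bounds the integral by $C\cN^2$. In the last case let $f$ be the factor with index $1$. The inequality $\|f\|_{L^\infty}\le C\|f\|_{L^4}^{2/3}\|f\|_{H^2}^{1/3}$ gives $h\|f\|_{L^\infty}\le C\cN^{2/3}$, and the other two factors are bounded in $L^2$. Hence $|\cR_j|\le C\cN^{2/3}$.

\emph{Step 3: comparison of $\cN$ with $\cM$.} Let $j\in\{1,2\}$. Applying $\|\nabla f\|_{L^4}\le C\|f\|_{L^4}^{1/3}\|f\|_{H^2}^{2/3}$ to $f=h^{-1}\eta_j$ gives $h^{1/2}\|\nabla\eta_j\|_{L^4}\le C\cM^{1/3}$. Also $h^{1/2}\|(g\otimes g)_j\|_{L^4}\le C[g\otimes g]\le Ch^{1/2}$. These two bounds control $N_j$. For $G_j$, use the $W^{1,4}$ estimate for the Dirichlet Laplacian, equation \eqref{j2} and the embedding $L^2\subset W^{-1,4}$:
\[
\|g_j\|_{L^4}\le C\big(\|\phi_j\|_{L^4}+h+h^2\|(Ng)_j\|_{L^4}\big)\le C\big(\|\phi_j\|_{L^4}+h\big).
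\]
Altogether $\cN\le C(\cM^{1/3}+h^{1/2})$, which proves the lemma.
\end{proof}

\subsection{Trace Estimates}

For $j=1,2$ we regard the equations for $U_j$ as a linear system:
\begin{equation}\label{lin}
\partial_t^2\eta_j-L\eta_j=f^\eta,\qquad
\partial_t^2w_j-k\dv\theta_j=f^w,\qquad
\partial_t^2\phi_j-L\phi_j+k\theta_j=f^\phi .
\end{equation}
Here $f^\eta=\frac12\dv\cC(g\otimes g)_j-\alpha\partial_t\eta_j$, $f^w=\dv(Ng)_j-\alpha\partial_tw_j$ and $f^\phi=-\alpha\partial_t\phi_j$. By Lemma \ref{prod} and Korn's inequality,
\begin{equation}\label{src}
\|f^\eta\|+h\|f^w\|+\|f^\phi\|\le Ch^{-1/2},\qquad
\|\nabla\eta_j\|+\|\nabla\phi_j\|+h^{-1}\|\nabla w_j\|\le C .
\end{equation}
Set
\[
B(t)=\sum_{j=1}^2\big(\|\nabla\eta_j\|_\Gamma+\|\nabla\phi_j\|_\Gamma+h^{-1}\|\nabla w_j\|_\Gamma\big).
\]
The trace theorem gives only $B^2\le Ch^{-1}$. The next lemma improves this on average.

\begin{lemma}\label{flux}
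If $J\subset[0,T]$ is an interval of length at most one, then $\int_JB^2\,dt\le Ch^{-1/2}$.
\end{lemma}

\begin{proof}
Let $X$ be a smooth vector field on $\overline\Omega$ with $X=\nu$ on $\Gamma$. Multiply \eqref{lin} by $(X\cdot\nabla)U_j$; this is legitimate because $U_j\in H^2\cap H^1_0$ and $\partial_tU_j\in H_0^1$. By \eqref{src} the sources contribute $O(h^{-1/2})$. The inertial terms give
\[
\frac d{dt}(\partial_tU_j,X\cdot\nabla U_j)+\frac12\int_\Omega(\dv X)|\partial_tU_j|^2 .
\]
For $v=\eta_j$ or $v=\phi_j$ we have $\nabla v=\partial_\nu v\otimes\nu$ on $\Gamma$, and $\eps(X\cdot\nabla v)=X\cdot\nabla\eps(v)+O(|\nabla v|)$ in $\Omega$. Therefore
\[
-(Lv,X\cdot\nabla v)=-\frac12\int_\Gamma\cC\eps(v):\eps(v)+O(\|\nabla v\|^2).
\]
For the shear terms, note that $\theta_j=(\partial_\nu w_j)\nu$ on $\Gamma$ and
\[
\nabla(X\cdot\nabla w_j)+X\cdot\nabla\phi_j=X\cdot\nabla\theta_j+O(|\nabla w_j|).
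\]
It follows that
\[
-k(\dv\theta_j,X\cdot\nabla w_j)+k(\theta_j,X\cdot\nabla\phi_j)
=-\frac k2\|\partial_\nu w_j\|_\Gamma^2+O\big(k\|\theta_j\|^2+k\|\theta_j\|\,\|\nabla w_j\|\big).
\]
All the interior terms above are $O(1)$, and so is $(\partial_tU_j,X\cdot\nabla U_j)$. The boundary terms have the same sign, and $\cC\eps(v):\eps(v)\ge c|\nabla v|^2$ on $\Gamma$. Integrating over $J$ proves the lemma.
\end{proof}

\subsection{Dispersion on Short Time Intervals}

\begin{lemma}\label{disp}
If $J\subset[0,T]$ is an interval of length at most one, then $\int_J\cM\,dt\le Ch^{1/104}$.
\end{lemma}

\begin{proof}
\emph{Step 1: extension to the plane.} Fix $j\in\{1,2\}$ and extend all functions by zero outside $\Omega$. For $y\in\R^2$ put
\[
u(\tau,y)=\eta_j(h\tau,hy),\qquad\psi(\tau,y)=\phi_j(h\tau,hy),\qquad q(\tau,y)=g_j(h\tau,hy).
\]
Since $U_j$ vanishes on $\Gamma$, the pair $(u,\psi)$ lies in $H^1(\R^2)$ and $q$ is the gradient of an $H^1(\R^2)$ function. Moreover,
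\begin{equation}\label{resc}
\|(u,\psi)\|_{H^1(\R^2)}+\|\partial_\tau(u,\psi)\|_{L^2(\R^2)}\le C .
\end{equation}
The quantity $\cM$ is the sum over $j$ of $\|u\|_{L^4(\R^2)}+\|\psi\|_{L^4(\R^2)}$. We claim that on $\R^2$
\begin{equation}\label{plane}
\partial_\tau^2u-Lu=\mathsf f^1,\qquad
\partial_\tau^2\psi-L\psi+\psi+q=\mathsf f^2,\qquad
\dv(\psi+q)=\mathsf f^3,
\end{equation}
with
\begin{equation}\label{rho}
\|\mathsf f^i\|_{H^{-1}(\R^2)}\le C\rho,\qquad\rho=h^{1/2}(1+B).
\end{equation}
Indeed, each $\mathsf f^i$ is the sum of an interior part and a single layer on $h^{-1}\Gamma$. The interior parts have $L^2(\R^2)$ norms $h\|f^\eta\|$, $h\|f^\phi\|$ and $\|\dv\theta_j\|$. These are $O(h^{1/2})$ by \eqref{src}, \eqref{j2} and Lemma \ref{prod}. Up to sign, the layers have densities $\cC\eps(u)\nu$, $\cC\eps(\psi)\nu$ and $q\cdot\nu$. Their norms in $L^2(h^{-1}\Gamma)$ are at most $Ch^{1/2}B$. Finally, rescaling $\|v\|_\Gamma^2\le C\|v\|\,\|v\|_{H^1}$ shows that the trace map $H^1(\R^2)\to L^2(h^{-1}\Gamma)$ is bounded uniformly in $h$. Duality now gives \eqref{rho}.

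\emph{Step 2: diagonalization.} For $0<\delta<1$ let $\Pi$ be the Fourier projection onto $\delta\le|\xi|\le1/\delta$. By \eqref{resc} and the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$,
\begin{equation}\label{tails}
\|(1-\Pi)(u,\psi)\|_{L^4}\le C\delta^{1/2}.
\end{equation}
Split $\Pi u$ and $\Pi\psi$ into curl-free and divergence-free parts. On these parts $-L$ has the symbols $|\xi|^2$ and $c^2|\xi|^2$, respectively, where $c^2=(1-\mu)/2$. The curl-free part of $\Pi(\psi+q)$ is $\Pi\nabla\Delta^{-1}\mathsf f^3$. Its divergence-free part is that of $\Pi\psi$, because $q$ is a gradient. Hence each of the four parts $v$ satisfies
\[
\partial_\tau^2v+\omega^2v=\mathsf f,\qquad\|\mathsf f\|_{L^2(\R^2)}\le C\delta^{-1}\rho,
\]
where $\omega$ is one of the multipliers $|\xi|$, $c|\xi|$, $(1+c^2|\xi|^2)^{1/2}$.

On the range of $\Pi$ we have $(1+|\xi|)^{1/2}\omega^{-1}\le C\delta^{-1}$. Duhamel's formula, Theorem \ref{str} and \eqref{resc} therefore give, on any interval $I\subset h^{-1}J$ of length $R$,
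\begin{equation}\label{window}
\int_I\|v\|_{L^4}\,d\tau\le R^{7/8}\|v\|_{L^8(I;L^4)}\le CR^{7/8}\Big(\delta^{-1}+\delta^{-2}\int_I\rho\,d\tau\Big).
\end{equation}

\emph{Step 3: summation.} Divide $J$ into at most $(Rh)^{-1}$ intervals of length $Rh$ and a remainder of length less than $Rh$. On the remainder use $\cM\le C$. Lemma \ref{flux} gives $\int_J\rho\,dt\le Ch^{1/4}$. Summing \eqref{window}, with $dt=h\,d\tau$, and adding \eqref{tails}, we find
\[
\int_J\cM\,dt\le C\big(\delta^{1/2}+\delta^{-1}R^{-1/8}+\delta^{-2}R^{7/8}h^{1/4}+Rh\big).
\]
Choose $\delta=h^{1/52}$ and $R=\delta^{-12}$. The first three terms then equal $h^{1/104}$, and the last equals $h^{10/13}$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{exist}}

The principal part of \eqref{MT} is symmetric, since it comes from a stored energy. For a wave vector $\xi$ and an amplitude $(a,b,d)\in\R^2\times\R\times\R^2$, its Legendre--Hadamard form is
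\[
\cC A:A+\big(k|\xi|^2+N\xi\cdot\xi\big)b^2+\cC A':A',\qquad A=(a+bg)\odot\xi,\quad A'=d\odot\xi .
\]
This form is positive whenever $kI+N>0$. For large $k$ that condition holds initially, by \eqref{sob} and Assumption \ref{A}. Theorem \ref{local} thus provides a unique maximal classical solution on an interval $[0,T_k)$.

Assumption \ref{A} gives $E(0)+F(0)\le CK^2$. By \eqref{Ebound} and Lemma \ref{ell} there is a constant $K_0\ge K$, depending only on $K,\Omega,\mu,\alpha$, such that
\begin{equation}\label{close}
F(t)\le F(0)+1\quad\Longrightarrow\quad S(t)\le K_0+Ch^{1/2}S(t)\big(1+S(t)\big).
\end{equation}
Put $K_1=K_0+2$. Suppose that \eqref{boot} holds on $[0,T]$, where $T<T_k$, and where $T\le k^{1/1000}$ if $\alpha=0$. By Lemma \ref{disp} and H\"older's inequality, $\int_J\cM^{2/9}\le Ch^{1/468}$ on every subinterval $J$ of length at most one. Lemma \ref{en} then gives, for $t\le T$,
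\[
F(t)\le F(0)+Ch^{1/468}\cdot
\begin{cases}
1+h^{-1/500}&\text{if }\alpha=0,\\
1+1/\alpha&\text{if }\alpha>0 .
\end{cases}
\]
For $k\ge k_0$, with $k_0$ independent of $T$, the right side is at most $F(0)+1$. After enlarging $k_0$, \eqref{close} improves \eqref{boot} to $S\le K_0+1$.

Since $S$ is continuous and $S(0)\le K$, we conclude that $S\le K_1$ on $[0,T_k)$ if $\alpha>0$, and on $[0,T_k)\cap[0,k^{1/1000}]$ if $\alpha=0$. For fixed $k$, this bound controls $\sum_{j=0}^4\|\partial_t^jU\|_{H^{4-j}}$. It also gives $\|N\|_{L^\infty}\le k/2$, so $\nabla U$ stays in a compact subset of the hyperbolic region. By Theorem \ref{local}, $T_k=\infty$ if $\alpha>0$, and $T_k>k^{1/1000}$ if $\alpha=0$. \qed

\section{The Singular Limit}\label{sec:limit}

\subsection{Finite Energy Solutions of the Limit System}

The next lemma is not new in substance. The uniqueness argument follows the approach of \cite{Sed,Las}, and the use of difference quotients follows \cite{KL}. We include a proof to cover the present damping and load.

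\begin{lemma}\label{VKlem}
A finite energy solution of \eqref{VK} is determined by $U(0)$ and $U_t(0)$. It satisfies \eqref{energy} for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} Let $Z=(\zeta,z,-\nabla z)$ be the difference of two solutions with the same data. Let $\bar g$ and $\bar N$ be the averages of their gradients and of their stresses. Put
\[
\chi=\int_0^tz,\qquad\Sigma=\int_0^t\cC\big(\eps(\zeta)+\bar g\odot\nabla z\big),\qquad
Q=\Sigma\bar g-\int_0^t\big(\Sigma_t\bar g+\bar N\nabla z\big).
\]
The two stresses differ by $\Sigma_t$, and the two fluxes $Ng$ differ by $\Sigma_t\bar g+\bar N\nabla z$. Integrate the difference of the equations \eqref{weak} over $(0,t)$ and test with $Z(t)$. This gives
\[
\frac12\frac d{dt}\Big\{\|Z\|^2+\|\Delta\chi\|^2+(\cC^{-1}\Sigma,\Sigma)\Big\}\le(Q,\nabla\chi_t).
\]
Let $\sigma(t)^2$ be the maximum over $[0,t]$ of the expression in braces. Since $Q(0)=0$ and $Q_t=\Sigma\bar g_t-\bar N\nabla z$, we have $\|Q_t\|_{L^1}\le C\sigma$.

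The integrated equation also shows that $\Delta^2\chi$ is bounded in $W^{-1,3/2}$. Hence $\chi$ is bounded in $W^{3,3/2}\subset W^{2,6}$. The inequality
\[
\|f\|_{L^\infty}\le C\|f\|_{H^1}\log^{1/2}\big(2+\|f\|_{W^{1,6}}/\|f\|_{H^1}\big)
\]
of \cite{BW} gives $\|\nabla\chi\|_{L^\infty}\le C\sigma\log^{1/2}(2+1/\sigma)$. Integrating $(Q,\nabla\chi_t)$ by parts in time, we obtain
\[
\sigma^2\le C\sigma\log^{1/2}(2+1/\sigma)\,Y,\qquad Y(t)=\int_0^t\sigma .
\]
Since $Y\le T\sigma$, this implies $Y'\le CY\log^{1/2}(2+T/Y)$ with $Y(0)=0$. Osgood's lemma gives $Y=0$.

\emph{Energy identity.} Fix $t$. Extend $U$ by $U(0)$ to the left of $0$ and by $U(t)$ to the right of $t$. Test \eqref{weak} on $(0,t)$ with
\[
Z(r)=\frac{U(r+\tau)-U(r-\tau)}{2\tau}.
\]
The integral of $(U_t,Z_t)$ vanishes by antisymmetry. As $\tau\to0$, weak continuity gives $Z(0)\rightharpoonup\frac12U_t(0)$ and $Z(t)\rightharpoonup\frac12U_t(t)$. The inertial term therefore tends to $\frac12\|U_t(t)\|^2-\frac12\|U_t(0)\|^2$.

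For any weakly continuous $f$ with values in $L^2$, extended by constants in the same way, the integral telescopes:
\[
\int_0^t\Big(f(r),\frac{f(r+\tau)-f(r-\tau)}{2\tau}\Big)dr\to\frac12\|f(t)\|^2-\frac12\|f(0)\|^2 .
\]
We apply this to $\Delta w$ and to $\cC^{1/2}e$. With $d_\pm=g(r\pm\tau)-g(r)$, we have
\[
\eps(\zeta)+g\odot\nabla z=\frac{e(r+\tau)-e(r-\tau)}{2\tau}-\frac{d_+\otimes d_+-d_-\otimes d_-}{4\tau}.
\]
The last term does not contribute in the limit, because
\[
\|d_\pm\|_{L^4}^2\le C\|d_\pm\|\,\|d_\pm\|_{H^1}\le C\tau\|d_\pm\|_{H^1},\qquad\int_0^t\|d_\pm\|_{H^1}\,dr\to0 .
\]
The damping and load terms converge directly, and \eqref{energy} follows.
\end{proof}

\subsection{Convergence---Proof of Theorem \ref{limit}}

\emph{Step 1: compactness.} By \eqref{Ebound}, the functions $U^k$, $U_t^k$, $N^k$, $\nabla\phi^k$ and $\sqrt k\,\theta^k$ are bounded in $L^\infty(0,T;L^2)$. Along a subsequence, the Arzel\`a--Ascoli theorem gives $U^k\to U$ in $C([0,T];L^2_{\rm weak})$ and $\phi^k\to\phi$ in $C([0,T];L^2)$, with $\phi(t)$ bounded in $H_0^1$. Hence
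\[
g^k=\theta^k-\phi^k\to-\phi\quad\text{in }C([0,T];L^2).
\]
Thus $w^k\to w$ in $C([0,T];H_0^1)$, $\phi=-\nabla w$, and $w(t)$ is bounded in $H_0^2$.

Now extend the functions by zero and pass to the limit in $\eps(\eta^k)=e^k-\frac12g^k\otimes g^k$ in $\mathcal D'(\R^2)$. We find that $\eps(\eta(t))$ is bounded in $L^2(\R^2)$. By Korn's inequality $\eta(t)$ is bounded in $H^1(\R^2)$, and it vanishes outside $\Omega$. So $U(t)$ is bounded in $\cV$ and $U_t\in L^\infty(0,T;\cK)$. The same argument shows that
\begin{equation}\label{wk1}
e^k(t_k)\rightharpoonup e(t),\qquad\nabla\phi^k(t_k)\rightharpoonup-\nabla^2w(t)\qquad\text{in }L^2\text{ whenever }t_k\to t .
\end{equation}

\emph{Step 2: identification of the limit.} Test \eqref{MT} with $Z=(\zeta,z,-\nabla z)$, where $\zeta,z\in C_c^\infty(\Omega)$. The shear terms cancel, leaving
\begin{equation}\label{weakk}
\frac d{dt}(U^k_t,Z)+\alpha(U^k_t,Z)+\big(N^k,\eps(\zeta)+g^k\odot\nabla z\big)-\big(\cC\eps(\phi^k),\nabla^2z\big)=(p^k,z).
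\end{equation}
Since $N^k$ converges weakly and $g^k$ strongly, the limit of \eqref{weakk} is \eqref{weak}. By density it holds for all $Z\in\cV$. Equation \eqref{weakk} also shows that the functions $(U_t^k,Z)$ are equi-Lipschitz in $t$. Therefore
\begin{equation}\label{wk2}
PU_t^k(t_k)\rightharpoonup U_t(t)\quad\text{whenever }t_k\to t .
\end{equation}
In particular $U_t(0)=PV^\circ$. By the uniqueness in Lemma \ref{VKlem}, the whole family converges.

\emph{Step 3: strong convergence.} Assume $E^k(0)\to E(0)$ and let $t_k\to t$. The identity \eqref{energy}, for $U^k$ and for $U$, gives
\[
E^k(t_k)+\alpha\int_0^{t_k}\|U_t^k\|^2\ \longrightarrow\ E(t)+\alpha\int_0^t\|U_t\|^2 .
\]
Write $\|U_t^k\|^2=\|PU_t^k\|^2+\|(1-P)U_t^k\|^2$ in $E^k(t_k)$. By \eqref{wk1}, \eqref{wk2} and weak lower semicontinuity, each term on the left has a lower limit at least equal to its counterpart on the right. The counterparts of $\|(1-P)U_t^k\|^2$ and $k\|\theta^k\|^2$ are zero. Since the sums converge, every term converges. Hence
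\[
\big(U_t^k,N^k,\nabla\phi^k,\sqrt k\,\theta^k\big)(t_k)\to\big(U_t,N,-\nabla^2w,0\big)(t)\quad\text{strongly in }L^2 .
\]
This holds along every subsequence and for every convergent choice of $t_k$, so the convergence is uniform on $[0,T]$. \qed

\subsection{The Conjecture---Proof of Theorem \ref{conj}}

(i) Each $\partial_t^jU(0)$ is a polynomial in $k$ with coefficients in $C_c^\infty(\Omega)$, so the compatibility conditions hold. Since $\theta(0)=0$, the equations give, in every Sobolev norm,
\[
\partial_t^jU(0)=O(1)\quad(j\le2),\qquad\partial_t^3U(0),\ \partial_t^4U(0)=O(h^{-2}).
\]
Thus $\partial_tU_j$, $N_j$, $\nabla\phi_j$ and $h^{-1}\theta_j$ are $O(1)$ at $t=0$ for $0\le j\le3$. Assumption \ref{A} therefore holds with $K$ independent of $k$, and Theorems \ref{exist} and \ref{limit} apply. If $V^\circ\in\cK$, then $E^k(0)=E(0)$.

(ii) Approximate $U(0)$ in $\cV$, $U_t(0)$ in $\cK$ and $p$ in $L^2$ by sequences of $C_c^\infty$ elements of these spaces, indexed by $n$. By (i), the $n$th set of data generates a classical solution on $[0,T]$ for all $k\ge k_n$. We may assume that $k_n$ increases to infinity. Use the $n$th set of data when $k_n\le k<k_{n+1}$. Then $E^k(0)\to E(0)$, and Theorem \ref{limit} gives \eqref{strong}. \qed

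\section{Uniform Stabilization---Proof of Theorem \ref{decay}}

The bound $S\le K_1$ gives $\|\theta\|_{H^1}\le C$ and $E\le C$. Therefore
\[
\|g\|_{L^4}^2\le C\big(\|\phi\|_{H^1}^2+\|\theta\|\,\|\theta\|_{H^1}\big)\le CE^{1/2}.
\]
Korn's inequality now yields $\|\eta\|_{H^1}\le CE^{1/2}$, and so $\|U\|^2\le CE$.

Multiply \eqref{MT} by $W=(2\eta,w,\phi)$ and put $H=(U_t,W)+\frac\alpha2(U,W)$. Then $|H|\le CE$ and
\[
H'=(U_t,W_t)-2\|e\|_\cC^2-\|\eps(\phi)\|_\cC^2-k\|\theta\|^2\le3\|U_t\|^2-2E .
\]
Since $E'=-\alpha\|U_t\|^2$, for small $\lambda\le\alpha/3$ the function $E+\lambda H$ is comparable to $E$ and satisfies $(E+\lambda H)'\le-2\lambda E$. This proves the exponential decay.

By \eqref{strong}, the limit solution satisfies the same decay estimate. The supremum in \eqref{strong}, taken over $[T,\infty)$, is thus at most $Ce^{-\beta T/2}$ uniformly in $k$. Applying Theorem \ref{limit} on $[0,T]$ and then letting $T\to\infty$ completes the proof. \qed

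\section{Appendix}

We state the two external results used in the proof of Theorem \ref{exist}. The first is the local theory of Dafermos and Hrusa \cite{DH}, specialized to dimension two and regularity $H^4$.

\begin{theorem}\label{local}
Consider the Dirichlet problem in $\Omega$ for a system
\[
U_{tt}=\sum_{i,l}A^{il}(\nabla U)\,\partial_i\partial_lU+b(x,U,\nabla U,U_t)
\]
with smooth coefficients. Assume that $(A^{il})^T=A^{li}$ and that the strict Legendre--Hadamard condition holds for $\nabla U$ in an open set $\mathcal O$. Let $(U^\circ,V^\circ)\in H^4\times H^3$ satisfy $\nabla U^\circ(\overline\Omega)\subset\mathcal O$ and $\partial_t^jU(0)|_\Gamma=0$ for $0\le j\le3$. Then there is a unique maximal solution in $\bigcap_{j=0}^4C^j([0,T_{\max});H^{4-j})$ with $\nabla U\in\mathcal O$. If $T_{\max}<\infty$, then either $\sum_j\|\partial_t^jU\|_{H^{4-j}}$ is unbounded or $\nabla U$ does not remain in a compact subset of $\mathcal O$.
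\end{theorem}

The second is a Strichartz estimate for the wave \cite{GV} and Klein--Gordon \cite{NO} equations. It holds with $H^{3/8}$ on the right side; the following weaker form suffices.

\begin{theorem}\label{str}
Let $c>0$, and let $\omega$ be the Fourier multiplier $c|\xi|$ or $(1+c^2|\xi|^2)^{1/2}$ on $\R^2$. Then
\[
\|e^{\pm i\tau\omega}f\|_{L^8(\R;L^4(\R^2))}\le C\|f\|_{H^{1/2}(\R^2)} .
\]
\end{theorem}

\end{document}
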